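# Euler homology for actions of Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that bordism of Euler stratifolds is $H_*(X;\mathbb Z/2)[t]$. She defined two equivariant versions for discrete groups and computed them on orbits. We extend her isomorphism to proper actions of every Lie group, and compute both equivariant theories in terms of ordinary homology. Her advanced theory is always free over $\mathbb Z/2[t]$. The other theory can have $t$-torsion, and we determine its optimal exponent. The isomorphisms come from an explicit formula for equivariant Stiefel–Whitney homology classes.

## 1. Introduction

Write $\mathbb F=\mathbb Z/2$ and $A[t]=A\otimes\mathbb F[t]$, with $\deg t=1$. Ordinary homology has coefficients in $\mathbb F$. Throughout, $G$ is a second countable Lie group, possibly discrete or noncompact, and $WK=N_G(K)/K$.

### Known results

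The main theorem of Weber [W, Theorem 3.7] is a natural multiplicative isomorphism
$$Eh_*(X)\cong H_*(X)[t] \tag{1}$$
for CW complexes $X$. On manifolds it is given by the Poincaré duals of the Stiefel–Whitney classes. It is a graded version of Akin's theorem on polyhedra [A].

For discrete $G$, Weber also defines theories $Eh^G_*$ and $\widetilde{Eh}{}^G_*$. For finite $H\le G$ and $n\ge0$ she proves
$$Eh^G_n(G/H)\cong\mathbb F,\qquad \widetilde{Eh}{}^G_n(G/H)\cong V_H .$$
Here $V_H$ has as a basis the conjugacy classes of subgroups of $H$ with odd index in their normalizer [W, Corollary 4.4, Proposition 5.1].

To my knowledge, these are the best previous results on the two theories. Values on orbits give only the $E^2$-term of a spectral sequence. Lück's equivariant Chern character [L2] splits such spectral sequences rationally, so it does not apply here. Weber's proof of (1) is by base change from bordism of manifolds, and this fails already for $G=C_4$ (Section 8).

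### New results

A regular $G$-stratifold has at each point $x$ a normal fibre $F_x$, on which $G_x$ acts. Let $\mathcal K$ be any conjugation-invariant set of compact subgroups of $G$. Call the stratifold **$\mathcal K$-Euler** if
$$\chi\big((F_x\setminus\{x\})^K\big)\equiv0\pmod 2\qquad\text{for all $x$ and all $K\in\mathcal K$ with $K\le G_x$.}$$
Let $E_*(X)$ be the bordism theory of proper cocompact $\mathcal K$-Euler $G$-stratifolds. The operator $t$ adds an empty top stratum.

For $\mathcal K=\{1\}$ we write $Eh^G_*$. When $\mathcal K$ consists of all compact subgroups we write $\widetilde{Eh}{}^G_*$. For discrete $G$ these are Weber's theories, since a class in $V_H$ vanishes exactly when all its fixed-point Euler characteristics are even [W, proofs of Propositions 5.4 and 5.5].

For compact $H\le G$, let $M_q(G/H)$ be the $\mathbb F$-span of the functions
$$\{K\in\mathcal K:K\le H\}\to\mathbb F,\qquad K\mapsto\chi((H/L)^K),$$
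where $L\le H$ is closed and $\dim G/L\le q$. These spaces form coefficient systems $M_0\subset M_1\subset\cdots$ for Bredon homology $H^G_*$ (Section 3).

**Theorem A.** *Every closed $n$-dimensional $\mathcal K$-Euler $G$-stratifold $S$ has canonical classes $w_p(S)\in H^G_p(S;M_{n-p})$, given by formula (7). They have the following properties.*

1. *For every $G$-space $X$, the map*
$$w:E_n(X)\longrightarrow\bigoplus_{p+q=n}H^G_p(X;M_q),\qquad [S,f]\mapsto(f_*w_p(S))_p,$$
*is an isomorphism. It is natural, commutes with Mayer–Vietoris boundaries, and identifies $t$ with the maps induced by $M_q\subset M_{q+1}$.*
2. *It preserves external products: $w_p(S\times S')=\sum_{i+j=p}w_i(S)\times w_j(S')$.*
3. *For $G=1$ and $\mathcal K=\{1\}$, it is Weber's isomorphism (1).*

For a proper $G$-CW complex $X$ and compact $K\le G$, let $X^K_{\rm ev}\subset X^K$ be the set of points fixed by some element of order two of $WK$. Put
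$$\Phi^K_*(X)=H_*\big(X^K/WK,\;X^K_{\rm ev}/WK\big).$$

**Theorem B.** *For every Lie group $G$ and proper $G$-CW complex $X$, there is a natural isomorphism of graded $\mathbb F[t]$-modules*
$$\widetilde{Eh}{}^G_*(X)\cong\bigoplus_{(K)}\Phi^K_{*-\dim G/K}(X)[t].$$
*The sum is over conjugacy classes of compact subgroups.*

A compact Lie group is *2-toral* if its identity component is a torus and its component group is a 2-group. Let $X_{\le q}$ be the union of the orbits of dimension at most $q$. Put
$$d(G)=\max\{\dim H-\operatorname{rank}H: H\le G\text{ compact}\}.$$

**Theorem C.** *For every proper $G$-CW complex $X$, there is a natural isomorphism*
$$Eh^G_n(X)\cong\bigoplus_{(P)}\ \bigoplus_{q\ge0}\Phi^P_{n-q}(X_{\le q}).$$
*Here $(P)$ runs over conjugacy classes of 2-toral subgroups, and $t$ is induced by $X_{\le q}\subset X_{\le q+1}$. Moreover:*

1. *If $d(G)=0$, in particular if $G$ is discrete, then $Eh^G_*(X)\cong\bigoplus_{(P)}\Phi^P_{*-\dim G/P}(X)[t]$.*
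2. *The $t$-power torsion of $Eh^G_*(X)$ is always killed by $t^{d(G)}$.*
3. *If $d(G)>0$, then for some $X$ with three equivariant cells, $Eh^G_*(X)$ has a shifted copy of $\mathbb F[t]/(t^{d(G)})$ as a summand.*

Thus $Eh^G_*$ has the polynomial form of (1) if and only if every connected compact subgroup of $G$ is a torus.

### Method and credit

We cut $S$ along invariant hypersurfaces and assemble the equivariant Euler characteristics of the pieces into cycles. No triangulation of $S$ is needed.

Stiefel–Whitney classes of Euler spaces are due to Sullivan [Su]; see also [HT]. For their relation to duality of constructible functions, see [FM]. Our formula is a cubical, equivariant relative of that of Goldstein and Turner [GT]. For earlier work on Bredon homology of finite groups with constant coefficients, see [St, Kr].

## 2. Stratifolds and blocks

We use the p-stratifolds of [W, §2] and the constructions given there: products, cones, gluing and regular level sets.

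An $n$-dimensional p-stratifold $S$ is built from collared manifolds $S_i$ of dimension $i\le n$, possibly empty. Proper maps $f_i:S_i\to S$ attach them along their boundaries. The interiors $\mathring S_i$ are the strata. Projection along the collars gives a deformation retraction $r_i$ of a neighbourhood of $\mathring S_i$ onto $\mathring S_i$. A continuous map $h$ to a manifold is *smooth* if each $hf_i$ is smooth and is constant along the collar lines near $\partial S_i$. In that case $h=hr_i$ near $\mathring S_i$.

In a *$G$-stratifold*, the action is proper, the $S_i$ are smooth $G$-manifolds, and the collars and the $f_i$ are equivariant. *Closed* means cocompact and without boundary. *Regular* means that each $x\in\mathring S_i$ has a chart
$$r_i^{-1}(U)\cong U\times F_x$$
over a ball $U\subset\mathring S_i$, where the $0$-stratum of $F_x$ is $\{x\}$. As in [W, §4 and proof of Proposition 5.3], charts are $G_x$-equivariant. The collars contract $F_x$ equivariantly. The Euler condition includes the finiteness of homology needed to define its Euler characteristics.

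From now on, $S$ is a closed $n$-dimensional $\mathcal K$-Euler $G$-stratifold. A *function* on $S$ is smooth, invariant and real-valued unless stated otherwise.

**Lemma 1.** *Functions on $S$ are uniformly dense among the continuous functions on $S/G$.*

*Proof.* A function on one skeleton extends to the next: pull it back to $\partial S_i$, extend it along the collar, and cut it off. An invariant bump function with cocompact support in $\mathring S_i$ extends by zero over the lower skeleton, and then over $S$. So functions separate orbits, and the Stone–Weierstrass theorem applies. ∎

In particular, invariant smooth partitions of unity exist. Weber's proof that $E_*$ is a $G$-homology theory [W2, Proposition 1.9] uses only these, regular values and gluing along collars. It therefore applies to Lie groups. The Mayer–Vietoris boundary sends $S$ to a regular level set of a separating function.

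Call a tuple of functions $h=(h_1,\dots,h_r)$ **generic** if $0$ is a regular value of every subtuple on every stratum. By constancy along collars, it is then also a regular value on each $\partial S_i$. If $h$ is generic and $g$ is a function, Sard's theorem shows that $(h,g-c)$ is generic for almost all $c\in\mathbb R$.

For generic $h$ and a word $\alpha\in\{+,-,*\}^r$, define the **block** $S_\alpha$ by the conditions
$$h_j\ge0\ \text{ if }\alpha_j=+,\qquad h_j\le0\ \text{ if }\alpha_j=-,\qquad h_j=0\ \text{ if }\alpha_j=*.$$
Let $|\alpha|$ be the number of stars. Write $\alpha\le\beta$ if $\beta$ is obtained from $\alpha$ by changing some signs to stars. Then $S_\beta\subset S_\alpha$. Put $\partial S_\alpha=\bigcup_{\beta>\alpha}S_\beta$. Intersections of blocks are blocks.

Call a $G$-space **$q$-finite** if it is $G$-homotopy equivalent to a finite proper $G$-CW complex whose orbits have dimension at most $q$.

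**Lemma 2.** *Let $h$ be generic.*

(a) *Inclusions between unions of blocks are $G$-cofibrations. A union of blocks $S_\alpha$ with $n-|\alpha|\le q$ is $q$-finite.*

(b) *Each orbit $Gx$ has arbitrarily small invariant open neighbourhoods $N$ with a smooth $G$-retraction $\pi:N\to Gx$, such that $\pi:N\cap S_\alpha\to Gx$ is a $G$-homotopy equivalence whenever $x\in S_\alpha$.*

We call such an $N$ a *tube*.

*Proof.* (a) The hypersurfaces $h_jf_i=0$ and $\partial S_i$ are invariant and in general position. They cut $S_i$ into cocompact proper $G$-manifolds with corners, and $f_i^{-1}(S_\alpha)$ has dimension $i-|\alpha|$. Equivariant collars show that inclusions between unions of faces are $G$-cofibrations. After rounding corners, each face has a finite $G$-CW structure, by Illman's triangulation theorem for smooth proper actions [I]. Attach these pieces successively for $i=0,\dots,n$ and apply the gluing lemma.

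(b) Let $x\in\mathring S_i$. Choose a linear slice in $\mathring S_i$ in which the $h_j$ vanishing at $x$ are coordinates. Take a small ball in it on which the other $h_j$ have no zeros. This gives a tubular neighbourhood $\pi_0:N_0\to Gx$, whose radial deformation preserves blocks.

Put $N=r_i^{-1}(N_0)$ and $\pi=\pi_0r_i$, using collars so short that $h$ is constant along them. The deformation along the collars also preserves blocks. Since the $f_i$ are proper, shrinking the ball and the collars makes $N$ arbitrarily small. ∎

Fix a metric on the compact space $S/G$. The *mesh* of $h$ is the largest diameter of the image of a block. A *refinement* of $h$ is a generic tuple obtained by inserting further functions. The Lebesgue number lemma gives:

$(\dagger)$ If a refinement $(h,g)$ has small enough mesh, each nonempty block $S_{\alpha\gamma}$ lies in a tube about an orbit of $S_\alpha$.

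Refinements of arbitrarily small mesh exist. By Lemma 1, choose $g_1,\dots,g_s$ such that the sets $\{g_j>0\}$ cover $S$ and the sets $\{g_j\ge0\}$ are small. Then subtract small generic positive constants. Every nonempty block lies in some $\{g_j\ge0\}$. The constants can be chosen to work for countably many generic tuples $h$ at once.

## 3. Euler characteristics of blocks

A *coefficient system* $M$ is a covariant homotopy-invariant functor from the category $\mathcal O$ of proper orbits to $\mathbb F$-vector spaces. Bredon homology $H^G_*(-;M)$ is the additive $G$-homology theory on proper $G$-CW complexes whose value on orbits is $M$, in degree zero. It is computed by a cellular complex with one summand $M(G/H)$ for each cell of type $G/H$; see [Wi].

For an arbitrary $G$-space $Y$ we use the bar construction
$$C^G_*(Y;M)=C_*(Y^{(-)})\otimes^{\mathbb L}_{C_*\mathcal O}M .$$
This is a functorial, nonnegatively graded chain complex computing Bredon homology. It sends homotopy pushouts to homotopy pushouts and has natural cross products, given by shuffles.

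### Marks

Let $K,H\le G$ be compact. The $N_G(K)$-orbits in $(G/H)^K$ are open. Indeed, if $K\le H$, the tangent space at $eH$ is $(\mathfrak g/\mathfrak h)^K=\mathfrak g^K/\mathfrak h^K$. Hence, for any $G$-map $f:Y\to G/H$, the map $f^K$ is a locally trivial bundle.

For $q$-finite $Y$, define the **marks** of $f$ by
$$m(f)(K)=\chi\big(f^{-1}(eH)^K\big)\bmod2\qquad(K\in\mathcal K,\ K\le H).$$
The space $f^{-1}(eH)^K$ is a homotopy fibre of $f^K$. So marks are homotopy invariant and additive for homotopy pushouts. The space $M_q(G/H)$ is spanned by the marks of maps $G/L\to G/H$ with $\dim G/L\le q$.

Let $a:G/H\to G/H'$ be a $G$-map. Then $(af)^{-1}(eH')^K$ is a bundle over the closed manifold $a^{-1}(eH')^K$. Its fibre over $gH$ is homeomorphic to $f^{-1}(eH)^{g^{-1}Kg}$. Thus $m(af)$ depends only on $m(f)$, and does so linearly. This makes $M_q$ a coefficient system.

### The equivariant Euler characteristic

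Let $Y$ be a finite proper $G$-CW complex with orbits of dimension at most $q$. Put
$$\chi^G(Y)=\sum_{\text{cells}}c_*\,m(\mathrm{id}_{G/L})\in H^G_0(Y;M_q),$$
where $c:G/L\to Y$ is the central orbit of the cell. This is the image of the universal Euler characteristic of [L1, §5].

The contribution of a cell of type $G/L$ depends only on its component $C$ in $Y^L/WL$. The number of such cells is congruent to $\chi(C,C\cap Y^{>L}/WL)$, where $Y^{>L}$ is the set of points with isotropy strictly containing $L$. So $\chi^G$ is homotopy invariant and is defined for all $q$-finite spaces. Counting cells shows that it is additive, that it is multiplicative for external products, and that
$$f_*\chi^G(Y)=m(f)\qquad\text{for }f:Y\to G/H. \tag{2}$$
We omit maps induced by inclusions from the notation.

The indicator functions of nonempty blocks are linearly independent. By Lemma 2(a) and inclusion–exclusion, $\chi^G$ therefore respects $\mathbb F$-linear relations among indicator functions of unions of blocks with $n-|\alpha|\le q$. For a refinement $(h,g)$ we have
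$$1_{\partial S_\alpha}=\sum_{\beta>\alpha}1_{S_\beta},\qquad 1_{S_\alpha}=\sum_\gamma1_{S_{\alpha\gamma}},\qquad 1_{\partial S_\alpha}=\sum_\gamma1_{\partial S_{\alpha\gamma}} \pmod 2. \tag{3}$$
To check these, take a point of $S_\alpha$ at which exactly $|\alpha|+a$ of the $h_j$ and $b$ of the $g_j$ vanish. The first sum is $2^a-1$ and the second is $3^b$. The third is $3^b$ if $a>0$, and $3^b-1$ if $a=0$.

The next statement extends [W, Theorem 3.3].

**Proposition 3.** *If $q\ge n-|\alpha|-1$, then $\chi^G(\partial S_\alpha)=0$ in $H^G_0(S_\alpha;M_q)$.*

*Proof.* Choose a refinement satisfying $(\dagger)$. By the third identity in (3), it suffices to show that $\chi^G(\partial C)$ vanishes in $H^G_0(S_\alpha;M_q)$ for each nonempty $C=S_{\alpha\gamma}$.

Choose a tube $\pi:N\to G/H$ as in $(\dagger)$, so that $C\subset N\cap S_\alpha\simeq G/H$. By (2), it suffices to show that $\pi|_{\partial C}$ has zero marks. Fix $K\in\mathcal K$ with $K\le H$, and put
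$$Y=(C\cap\pi^{-1}(eH))^K,\qquad\partial Y=Y\cap\partial C .$$
We must show that $\chi(\partial Y)$ is even.

The map $\pi f_i$ is equivariant, so it is a submersion on every face of $f_i^{-1}(C)$. Hence $f_i^{-1}(Y)$ is a compact manifold with corners, possibly with components of different dimensions. The spaces $Y$ and $\partial Y$ are obtained by attaching such manifolds, so they are compact ENRs.

Partition $Y$ according to the stratum and the set of defining functions that vanish, and pass to components. This gives finitely many pieces $Z$, each the interior of a compact manifold with corners.

Near $y\in Y\cap\mathring S_i$, the maps $h,g,\pi$ factor through $r_i$. The chart at $y$ therefore identifies $Y$ locally with
$$\mathbb R^a\times[0,\infty)^k\times F_y^K .$$
The piece through $y$ corresponds to $\mathbb R^a\times\{0\}\times\{y\}$, and $k>0$ exactly when $y\in\partial Y$. So the local homology sheaves of $Y$ are locally constant on each piece. They vanish on $\partial Y$. Elsewhere their stalks are finite-dimensional, with odd Euler characteristic
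$$\pm\big(1-\chi((F_y\setminus\{y\})^K)\big).$$

These sheaves are the cohomology sheaves of the dualizing complex of $Y$, whose hypercohomology is $H_*(Y)$. A local system of rank $b$ on a piece $Z$ has compactly supported Euler characteristic $b\,\chi_c(Z)$. Choosing a point $z$ in each piece, additivity gives
$$\chi(Y)=\sum_Z\chi_c(Z)\,\chi\big(H_*(Y,Y\setminus\{z\})\big)\equiv\chi_c(Y\setminus\partial Y)=\chi(Y)-\chi(\partial Y)\pmod 2 .$$
Hence $\chi(\partial Y)$ is even. ∎

## 4. Recovering Bredon homology from blocks

Let $Q_r$ be the mod 2 cellular chain complex of the $r$-cube. Its basis consists of the words $\alpha\in\{+,-,*\}^r$, with degree $|\alpha|$. The boundary $\partial\alpha$ is the sum of the $\nu<\alpha$ with $|\nu|=|\alpha|-1$. Concatenation identifies $Q_r\otimes Q_s$ with $Q_{r+s}$.

For generic $h$ and a coefficient system $M$, define chain complexes
$$\mathcal T(h)=\bigoplus_\alpha\alpha\otimes C^G_*(S_\alpha;M),\qquad \mathcal A(h)=\bigoplus_\alpha\alpha\otimes H^G_0(S_\alpha;M).$$
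The cubical differential uses the inclusions $S_\alpha\subset S_\nu$, and $\mathcal T(h)$ has the total differential. There is a natural surjection $\mathcal T(h)\to\mathcal A(h)$.

Deleting a function from $h$ gives a chain map on both complexes. It kills the words with a star in that position and deletes the letter from the other words. On $\mathcal T$ it is a quasi-isomorphism. To see this, filter by the number of stars in the remaining positions and apply Mayer–Vietoris to $S_\alpha=S_{\alpha+}\cup_{S_{\alpha*}}S_{\alpha-}$.

Deleting all functions identifies $H_*\mathcal T(h)$ with $H^G_*(S;M)$. We obtain maps
$$e_h:H^G_p(S;M)\to H_p\mathcal A(h),$$
compatible with deletion. A **fine tower** is a sequence $h^1,h^2,\dots$ of successive refinements with mesh tending to zero.

**Lemma 4.** *For a fine tower and fixed $p$, the map $e_{h^k}$ is injective for large $k$, and*
$$H^G_p(S;M)\cong\varprojlim_kH_p\mathcal A(h^k).$$

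*Proof.* Let $\mathcal R^k$ be the kernel of $\mathcal T(h^k)\to\mathcal A(h^k)$. Filtering by $|\alpha|$ gives a first-quadrant spectral sequence converging to $H_*\mathcal R^k$, with
$$E^1_{a,0}=0,\qquad E^1_{a,b}=\bigoplus_{|\alpha|=a}H^G_b(S_\alpha;M)\quad(b>0).$$
By $(\dagger)$, for $l\gg k$ each inclusion of a block of $h^l$ into the corresponding block of $h^k$ factors through a space equivalent to an orbit. So $\mathcal R^l\to\mathcal R^k$ is zero on $E^1$.

A composite of $p+1$ such maps is zero on homology in degrees at most $p$. Thus the towers $H_p\mathcal R^k$ and $H_{p-1}\mathcal R^k$ are pro-zero. By the long exact sequence, $(e_{h^k})$ is a pro-isomorphism from the constant tower $H^G_p(S;M)$. Both assertions follow. ∎

## 5. The Stiefel–Whitney cycles

Let $J$ be a set of starred positions of a word $\alpha$. Define $\alpha^J\le\alpha$ by keeping the stars in $J$ and replacing every other star, in position $k$ say, by the sign $(-1)^{\#\{j\in J:\,j<k\}}$. Define linear operators on $Q_r$ by
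$$s_p\alpha=\sum_{|J|=p}\alpha^J,\qquad D\alpha=\sum_{\nu\le\alpha}\nu ,$$
and put $s_{-1}=0$. Then $D(a\otimes b)=Da\otimes Db$ and $D^2=1$.

**Lemma 5.** *We have*
$$s_p(a\otimes b)=\sum_{i+j=p}s_ia\otimes s_jD^ib, \tag{4}$$
$$\partial s_p=s_{p-1}(1+D). \tag{5}$$

*Proof.* For fixed $J$, the operator $\alpha\mapsto\alpha^J$, extended by zero, is a tensor product of operators on $Q_1$. At positions in $J$ the factor is the operator $P$ that fixes $*$ and kills both signs. Elsewhere it is one of the operators $R_\pm$, which fix both signs and send $*$ to $\pm$.

Directly, $PD=P$ and $R_\pm D=R_\mp$. So $s_jD$ is $s_j$ with the opposite sign convention. This proves (4).

Identity (5) is immediate on $Q_1$. If it holds on both factors of a tensor product, then
$$\begin{aligned}\partial\sum_{i+j=p}s_ia\otimes s_jD^ib&=\sum_{i+j=p-1}\big(s_i(1+D)a\otimes s_jD^{i+1}b+s_ia\otimes s_jD^i(1+D)b\big)\\&=\sum_{i+j=p-1}(s_i\otimes s_jD^i)(a\otimes b+Da\otimes Db).\end{aligned}\tag{6}$$
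So (5) follows by induction on $r$. ∎

For $0\le p\le n$ and generic $h$, define
$$z_p(h)=\sum_{|\alpha|\ge p}s_p\alpha\otimes\chi^G(S_\alpha)\ \in\ \mathcal A_p(h), \tag{7}$$
with coefficients in $M_{n-p}$. This makes sense because each $S_\alpha$ in the sum is $(n-p)$-finite and lies in every $S_{\alpha^J}$.

**Proposition 6.** *The chain $z_p(h)$ is a cycle. There is a unique class $w_p(S)\in H^G_p(S;M_{n-p})$ such that $e_h(w_p(S))=[z_p(h)]$ for every generic $h$.*

*Proof.* By (5), the first identity in (3), and Proposition 3,
$$\partial z_p(h)=\sum_{|\nu|\ge p-1}s_{p-1}\nu\otimes\sum_{\alpha>\nu}\chi^G(S_\alpha)=\sum_{|\nu|\ge p-1}s_{p-1}\nu\otimes\chi^G(\partial S_\nu)=0 .$$

Now delete the function in position $k$. This kills the terms $\alpha^J$ with $k\in J$. In the other terms it does not change the signs prescribed at the remaining positions. By the second identity in (3), deletion therefore sends $z_p$ to $z_p$.

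By Lemma 4, each fine tower determines a unique class. Given fine towers $(h^k)$ and $(g^k)$, choose a fine tower $(u^k)$ such that all $(h^k,u^k)$ and all $(g^k,u^k)$ are generic. This is possible by the last paragraph of Section 2. Compatibility with deletion shows that these five towers determine the same class. Finally, every generic tuple begins a fine tower. ∎

The classes $w_p$ are additive under disjoint union. Adding an empty top stratum changes them only by the inclusions $M_q\subset M_{q+1}$. The new top class is zero, because $S_\alpha=\emptyset$ for $|\alpha|>n$.

**Proposition 7.** *Let $0$ be a regular value of a function $\rho$, and put $Z=\rho^{-1}(0)$. Let $\delta$ be the Mayer–Vietoris boundary of $S=\{\rho\ge0\}\cup_Z\{\rho\le0\}$. Then $\delta w_p(S)=w_{p-1}(Z)$ for $p\ge 1$.*

*Proof.* Let $(h,\rho)$ be generic. Then $h|_Z$ is generic and $Z_\alpha=S_{\alpha*}$. Projection onto the words ending in a star gives compatible chain maps of degree $-1$,
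$$\mathcal T(h,\rho)\to\mathcal T(h|_Z),\qquad\mathcal A(h,\rho)\to\mathcal A(h|_Z).$$
They commute with deleting functions of $h$. The first induces $\delta$ when $h$ is empty, and hence for every $h$.

The second keeps exactly the terms of (7) for which $J$ contains the last position. That position affects no sign, so $z_p(h,\rho)$ maps to $z_{p-1}(h|_Z)$. Thus $\delta w_p(S)$ and $w_{p-1}(Z)$ have the same image under $e_{h|_Z}$. By Lemma 4, we can choose $h$ so that this map is injective. ∎

## 6. Proof of Theorem A

### Part 1

If $Z=\partial T$, apply Proposition 7 to the double of $T$, with $\{\rho\ge0\}=T$. By exactness, every $w_p(Z)$ maps to zero in the homology of $T$. So $w$ is well defined on bordism classes. It is natural and commutes with $t$. By Proposition 7 it commutes with Mayer–Vietoris boundaries.

Let $X=G/H$ with $H$ compact. The target of $w$ is then $M_n(G/H)$. Formula (7) for the empty tuple gives $w_0(S)=\chi^G(S)$. So $w[S,f]=m(f)$ by (2).

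This map is surjective. An orbit $G/L$ of dimension at most $n$, padded with empty strata, is a $\mathcal K$-Euler stratifold of dimension $n$, and these orbits realize the generators of $M_n(G/H)$.

For injectivity, suppose $m(f)=0$. We first make $f$ smooth, which is automatic for discrete $G$. Give $G/H$ an invariant Riemannian metric. Cover $S$ by finitely many tubes $(N_a,\pi_a)$ so small that each smooth map $f\pi_a$ is uniformly close to $f|_{N_a}$. Take the Riemannian centre of mass [Ka] of the points $f\pi_a(x)$, weighted by a subordinate invariant smooth partition of unity. The result is a smooth $G$-map, and it is $G$-homotopic to $f$ along short geodesics.

So assume $f$ is smooth. By equivariance it is a submersion on every stratum. Hence $S'=f^{-1}(eH)$ is a compact regular $H$-stratifold with the same normal fibres as $S$, and $S=G\times_HS'$. Consider
$$T=G\times_H\operatorname{Cone}(S')\longrightarrow G/H .$$
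This is a regular $G$-stratifold with boundary $S$. At the cone point, the punctured normal fibre is $H$-homotopy equivalent to $S'$. The Euler condition there is exactly $m(f)=0$. Away from the orbit of the cone point, the normal fibres are those of $S$. So $T$ is $\mathcal K$-Euler and $[S,f]=0$.

The five lemma now shows that $w$ is an isomorphism on finite proper $G$-CW complexes. Passing to colimits gives all proper $G$-CW complexes.

Finally, every $G$-space receives a map from a proper $G$-CW complex that is a weak equivalence on the fixed sets of all compact subgroups. Such a map induces an isomorphism on Bredon homology. It also does so on $E_*$, by the equivariant Whitehead theorem: by Lemma 2(a), cycles and bordisms have the homotopy types of proper $G$-CW complexes and pairs.

### Part 2

Let $S'$ be a closed $\mathcal K'$-Euler $G'$-stratifold. For $G\times G'$ use the set $\mathcal K''$ of compact subgroups $K$ whose projections $K_1,K_2$ lie in $\mathcal K,\mathcal K'$ respectively. This rule preserves both the choice "trivial subgroup" and the choice "all compact subgroups".

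We have $(S\times S')^K=S^{K_1}\times S'^{K_2}$, and Euler characteristics of local homology multiply. So $S\times S'$ is $\mathcal K''$-Euler. The pairing $M_q\otimes M'_{q'}\to M''_{q+q'}$ is given by $(m\times m')(K)=m(K_1)m'(K_2)$.

For generic $h$ and $h'$, the tuple $(h,h')$ is generic on $S\times S'$, with blocks $S_\alpha\times S'_\beta$. Cross products give compatible chain maps
$$\mathcal T(h)\otimes\mathcal T(h')\to\mathcal T(h,h'),\qquad\mathcal A(h)\otimes\mathcal A(h')\to\mathcal A(h,h').$$
By (3) and Proposition 3,
$$\sum_\beta s_jD\beta\otimes\chi^{G'}(S'_\beta)=z_j(h')+\sum_\nu s_j\nu\otimes\chi^{G'}(\partial S'_\nu)=z_j(h').$$
So (4) gives $z_p(h,h')=\sum_{i+j=p}z_i(h)\times z_j(h')$. Fine towers on the two factors give a fine tower on the product, and Lemma 4 yields the product formula.

### Part 3

Let $G=1$ and $\mathcal K=\{1\}$, so that $M_q=\mathbb F$ for $q\ge0$. Manifolds generate $Eh_*(X)$ over $\mathbb F[t]$ by [W, Theorem 3.5]. It therefore suffices to show that, for a closed smooth manifold $S$, the class $w_p(S)$ is Poincaré dual to the $(n-p)$th Stiefel–Whitney class.

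Choose $h$ with $e_h$ injective in degree $p$. Choose a smooth triangulation in which all blocks are subcomplexes. For an $\mathbb F$-valued map $\phi$ on the set of simplices, put
$$(D\phi)(\sigma)=\sum_{\tau\ge\sigma}\phi(\tau),\qquad\omega_j\phi=\sum_{\sigma_0<\dots<\sigma_j}\phi(\sigma_j)\langle\sigma_0,\dots,\sigma_j\rangle .$$
The latter is a chain in the barycentric subdivision. Whitney's theorem [HT] says that $\omega_p1_S$ represents the Poincaré dual of the $(n-p)$th Stiefel–Whitney class.

A simplex can be inserted before or between members of a flag in an even number of ways. Hence $\partial\omega_j=\omega_{j-1}(1+D)$. Each block is a manifold with boundary, so
$$D1_{S_\alpha}=1_{S_\alpha}+1_{\partial S_\alpha}=\sum_{\beta\ge\alpha}1_{S_\beta}.$$
Thus $\xi=\sum_\alpha\alpha\otimes1_{S_\alpha}$ satisfies $(1\otimes D)\xi=(D\otimes1)\xi$, and so $(D\otimes D)\xi=\xi$. Computation (6), with $\omega_j$ in the second factor, shows that
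$$\Omega=\sum_\alpha\sum_{i+j=p}s_i\alpha\otimes\omega_jD^i1_{S_\alpha}$$
is a cycle of $\mathcal T(h)$.

Deleting all functions sends $\Omega$ to $\omega_p\sum_\alpha1_{S_\alpha}=\omega_p1_S$. On the other hand, $\omega_01_A$ represents $\chi^G(A)\in H_0(A)$ for every subcomplex $A$. By Proposition 3, the image of $\Omega$ in $\mathcal A(h)$ is therefore $z_p(h)$. Injectivity of $e_h$ gives $w_p(S)=[\omega_p1_S]$. ∎

## 7. Proofs of Theorems B and C

### Theorem B

Let $\mathcal K$ consist of all compact subgroups. For $L\le H$, let $m_L$ be the marks of the projection $G/L\to G/H$. We first recall a standard argument; compare [HS, Proposition 2.1].

The compact group $W_HL=N_H(L)/L$ acts freely on each closed manifold $(H/L)^K$. Unless it is finite of odd order, it contains an involution, and then $m_L=0$.

The remaining $m_L$, one for each $H$-conjugacy class, are linearly independent. Indeed, $m_L(L)=|W_HL|=1$ in $\mathbb F$, while $m_L(K)=0$ unless $K$ is subconjugate to $L$ in $H$. Evaluating a supposed relation at a maximal $L$ gives a contradiction.

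For compact $K\le G$, let $M^{(K)}(G/H)$ be the span of the marks of all $G$-maps $G/K\to G/H$. This is a coefficient system, and the basis just found shows that
$$M_q=\bigoplus_{(K):\ \dim G/K\le q}M^{(K)}. \tag{8}$$

The $G$-maps $G/K\to G/H$ are the points $gH$ of $(G/H)^K$. Their $WK$-orbits correspond to the $H$-conjugacy classes of the subgroups $L=g^{-1}Kg\le H$. The stabilizer of $gH$ in $WK$ is isomorphic to $W_HL$. So $M^{(K)}(G/H)$ is the vector space on $(G/H)^K/WK$, modulo the orbits whose stabilizer contains an involution.

The space $(G/H)^K/WK$ is discrete by Section 3. Therefore $\Phi^K_*(G/H)$ is concentrated in degree zero, where it is naturally $M^{(K)}(G/H)$.

For a proper $G$-CW complex $X$, the pair $(X^K/WK,X^K_{\rm ev}/WK)$ is a CW pair. Its formation respects cell attachments, disjoint unions and homotopies. So $\Phi^K_*$ is an additive $G$-homology theory satisfying the dimension axiom, and
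$$H^G_*(X;M^{(K)})\cong\Phi^K_*(X). \tag{9}$$
Theorem B follows from Theorem A, (8) and (9). ∎

### Theorem C

Keep the systems $M^{(K)}$ just defined, but now let $M_q$ denote the coefficient systems for $\mathcal K=\{1\}$. Then $M_q(G/H)=\mathbb F$ if $\dim G/H\le q$, and it is zero otherwise. A projection $G/L\to G/H$ induces multiplication by $\chi(H/L)$. Put $M_\infty=\bigcup_qM_q$. Comparing cellular complexes gives
$$H^G_*(X;M_q)=H^G_*(X_{\le q};M_\infty). \tag{10}$$

We use two classical facts. If $T$ is a maximal torus of a compact Lie group $H$, then $\chi(H/N_H(T))=1$. If a 2-toral group $P$ acts smoothly on a closed manifold $Y$, then $\chi(Y^P)\equiv\chi(Y)\pmod2$.

Let $P_H\le N_H(T)$ be the preimage of a Sylow 2-subgroup of $N_H(T)/T$. It is 2-toral, and $\chi(H/P_H)$ is odd. For any 2-toral $P\le H$,
$$\chi(W_HP)=\chi((H/P)^P)\equiv\chi(H/P)\pmod 2.$$
So $W_HP$ is finite of odd order exactly when $\chi(H/P)$ is odd. In that case $P_H$ has a fixed point on $H/P$, and $P$ has one on $H/P_H$. Hence $P$ is conjugate to $P_H$.

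It follows that $\bigoplus_{(P)}M^{(P)}(G/H)$ is one-dimensional, spanned by $m_{P_H}$. Since $m_{P_H}(1)=1$, evaluation at the trivial subgroup is an isomorphism of coefficient systems
$$\bigoplus_{(P)}M^{(P)}\cong M_\infty .$$
Together with Theorem A, (9) and (10), this proves the main formula of Theorem C.

Put $d=d(G)$. If $M^{(P)}(G/H)\ne0$, then $\dim P=\operatorname{rank}H$, and so
$$\dim G/P-d\le\dim G/H\le\dim G/P .$$
The cellular complex now shows that
$$\Phi^P_*(X_{\le q})=\begin{cases}0&\text{if }q<\dim G/P-d,\\ \Phi^P_*(X)&\text{if }q\ge\dim G/P.\end{cases}$$
For $d=0$ this is assertion 1. In general, $t^d$ carries the summand indexed by $P$ into the range $q\ge\dim G/P$, where $t$ is injective. This proves assertion 2.

For assertion 3, choose a connected compact $H\le G$ with $\dim H-\operatorname{rank}H=d$. Let $L=N_H(T)$, so that $\dim H/L=d$ and $\chi(H/L)=1$. Let $X$ be the double mapping cylinder of
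$$G/H\longleftarrow G/L\longrightarrow G/H .$$
Summed over $q$, its cellular complex is the map $\mathbb F[t]\to\mathbb F[t]^2$ given by $1\mapsto(t^d,t^d)$. By Theorem A,
$$Eh^G_*(X)\cong\mathbb F[t]\oplus\mathbb F[t]/(t^d),$$
with both generators in degree $\dim G/H$. ∎

## 8. Base change from manifolds fails equivariantly

Weber deduces (1) from the isomorphism $\mathcal N_*(X)\otimes_{\mathcal N_*}\mathbb F[t]\cong Eh_*(X)$, where $\mathcal N_*$ is unoriented bordism. We show that its equivariant analogue is false. For the related comparison of equivariant bordism with Smith homology, see [St].

Take $G=C_4$ and $X=G/C_2$. Then $Eh^G_*(X)/t$ is concentrated in degree zero. Since $\mathcal N_0^G=\mathbb F$, we also have
$$\big(\mathcal N^G_*(X)\otimes_{\mathcal N^G_*}\mathbb F[t]\big)/t=\mathcal N^{C_2}_*\big/\big(\mathcal N^{C_4}_{>0}\cdot\mathcal N^{C_2}_*\big).$$
We claim that this quotient is nonzero in degree three.

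The parity of the number of isolated fixed points is a bordism invariant of involutions, and it is multiplicative. It vanishes on closed 1-manifolds. It also vanishes on an involution of a 3-manifold that extends to a $C_4$-action. Indeed, $-1$ is not a square in $GL_3(\mathbb R)$, so $C_4/C_2$ permutes the isolated fixed points freely. The invariant therefore descends to the degree three part of the quotient.

Let $\tau$ be a nontrivial linear involution of $\mathbb{RP}^2$. On the 3-manifold
$$(\mathbb{RP}^2\times S^1)\big/\big((x,z)\sim(\tau x,-z)\big),$$
the involution $[x,z]\mapsto[x,\bar z]$ has fixed set $\mathbb{RP}^2\sqcup\mathbb{RP}^1\sqcup\{\mathrm{pt}\}$. Its invariant is $1$, which proves the claim.
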